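# Berman functions: the complete window expansion and the exact rate of decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dębicki, Hashorva and Michna obtain the Berman function as the limit of a sojourn functional of the cube $[0,T]^d$, divided by $T^d$. For log-Gaussian fields they prove the rate $o(T^{-\lambda})$, $\lambda<1$. We show that this functional is an explicit polynomial in $T$ plus a vanishing remainder, uniformly in the sojourn level. This holds for general dissipative max-stable fields under a moment condition, which is necessary when $d=1$. For log-Gaussian fields we find the sharp exponential order of the remainder. We also determine the decay of the Berman function at infinity in every dimension.

## 1. Introduction

### Setting

Fix $d\ge1$ and $\delta\ge0$. If $\delta=0$, let $G=\mathbb R^d$ with Lebesgue measure. Otherwise let $G=\delta\mathbb Z^d$ with $\delta^d$ times counting measure. Write $|K|$ for the measure of $K\cap G$; integrals over $G$ use this measure. The maximum norm is $\|\cdot\|$, and $\Psi$ is the standard normal tail.

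As in [1], $Z\ge 0$ is a càdlàg spectral field of a stationary max-stable field. Thus $\mathbb EZ(0)=1$, $\mathbb E\sup_{[0,T]^d}Z<\infty$, and
$$\mathbb E[Z(h)F(Z)]=\mathbb E[Z(0)F(Z(\cdot-h))]\tag{1}$$
for all measurable $0$-homogeneous $F\ge0$. Let $\Theta$ have law $\mathbb E[Z(0);Z/Z(0)\in\cdot\,]$. Let $Y=\rho\Theta$, where $\rho$ is independent of $\Theta$ and $\mathbb P(\rho>u)=1/u$ for $u\ge1$. For a path $f$ put $A=A(f)=\{t\in G:f(t)>1\}$. For $x\ge0$ define
$$\mathcal B(T,x)=\int_0^\infty\mathbb P\big(|A(Z/s)\cap[0,T)^d|>x\big)\,ds,$$
$$Q[F]=\mathbb E\frac{F(Y)}{|A(Y)|},\qquad \mathcal B(x)=Q(|A|>x).$$
The function $\mathcal B(x)$ is the Berman function, and $\mathcal B(0)$ is the Pickands constant. If $\delta>0$ we take $T\in\delta\mathbb N$. The closed window $[0,T]^d\cap G$ of [1] is then our window of side $\delta(\lfloor T/\delta\rfloor+1)$.

In the *Gaussian case*, $Z=e^{V-\gamma/2}$. Here $V$ is a continuous centered Gaussian field with stationary increments, $V(0)=0$ and $\gamma(t)=\operatorname{Var}V(t)$. The basic example is $V=\sqrt2B_H$, with $B_H$ a fractional Brownian motion.

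### Best previous results

* **The limit.** By [1, Theorems 2.1 and 2.5], $T^{-d}\mathcal B(T,x)\to\mathcal B(x)$. No rate is given for general $Z$.
* **The rate.** In the Gaussian case, suppose $\gamma$ is increasing and satisfies power bounds at $0$ and $\infty$. Then [1, Theorem 3.2] gives $T^{-d}\mathcal B(T,x)-\mathcal B(x)=o(T^{-\lambda})$ for each fixed $x$ and $\lambda<1$. For $d=1$, $x=0$ this goes back to Dębicki [2]. Explicit formulas are available for $H\in\{1/2,1\}$; see [3]. I know of no sharper general result.
* **Large $x$.** For $d=1$, [1] puts forward the hypothesis $\ln\mathcal B(x)\sim-C\gamma(x)$. Proposition 3.4 there confines the limit points of $\ln\mathcal B(x)/\gamma(x/2)$ to $[-1,-(3-2\sqrt2)/2]$.
* **Expected infimum.** For $d=1$, Dębicki, Hashorva and Novikov [4] found the logarithmic asymptotics of $\mathbb E\inf_{[0,T]}Z$ under regular variation, and its exact asymptotics for $H>1/2$. This bounds $\mathcal B$ only from below, since $A$ need not be an interval.

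### New results

For $0\le x<|A|$ let
$$a_i(x)=\inf\{u:|A\cap\{t_i\le u\}|>x\},\qquad b_i(x)=\sup\{u:|A\cap\{t_i\ge u\}|>x\}.$$
Put $D=\delta+\max_i(b_i(0)-a_i(0))$. This is the side of the smallest half-open cube that contains $A$ up to a null set (a lattice cube if $\delta>0$).

**Theorem 1 (complete expansion).** Suppose $|A(Y)|<\infty$ a.s. and $Q[D^d]<\infty$. Then for all $T$ and $x$,
$$\mathcal B(T,x)=\mathcal B(x)T^d+c_1(x)T^{d-1}+\dots+c_d(x)+R(T,x),$$
$$|R(T,x)|\le 2\cdot3^d\,Q[D^d;\,D>T,\ |A|>x].$$
The coefficients are the bounded functions $c_j(x)=Q[e_j(A,x)]$, with $e_j$ as in Lemma 7. In particular,
$$c_1(x)=\sum_{i=1}^dQ[\,b_i(x)-a_i(x);\ |A|>x\,].$$
If instead $d=1$, $|A(Y)|<\infty$ a.s. and $Q[D]=\infty$, then $\mathcal B(T,0)-T\mathcal B(0)\to\infty$.

The condition $|A(Y)|<\infty$ holds whenever $\int_{\mathbb R^d} Z<\infty$ a.s. [1, Lemma 4.1].

The remaining theorems concern the Gaussian case. We always assume

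**(L)** $\gamma(t)/\ln\|t\|\to\infty$ as $\|t\|\to\infty$.

This is weaker than the assumptions of [1, Theorem 3.2]. Some statements also use

**(RV)** $\gamma(t)\sim g(\|t\|_2)$ as $\|t\|\to\infty$, where $g$ is regularly varying with index $\alpha\in(0,2]$.

Put $\gamma_*(r)=\inf_{\|t\|\ge r}\gamma(t)$ and
$$W_\alpha=\frac{\Gamma(1-\frac\alpha2)\,\Gamma(\frac{1+\alpha}2)}{2^\alpha\sqrt\pi},\qquad W_1=\tfrac12,\quad W_2=\infty .$$

**Theorem 2 (uniform remainder).** Under (L), the expansion of Theorem 1 holds and
$$\sup_{x\ge0}|R(T,x)|\le\exp\{-(\tfrac18+o(1))\gamma_*(T)\}.$$
Equality holds if $d=1$, and in every dimension under (RV).

So the error in [1, Theorem 3.2] is $O(1/T)$ uniformly in $x$, and all its algebraic terms are identified. For bounded $x$ the remainder has a phase transition at $\alpha=1$.

**Theorem 3 (remainder at bounded levels).** Let $d=1$ and assume (RV). For every $x_0\ge0$, with $\ln0=-\infty$,
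$$\lim_{T\to\infty}\frac{\ln\sup_{0\le x\le x_0}|R(T,x)|}{\gamma(T)}=-\frac14W_{\max(\alpha,1)} .$$
Moreover $R(T,0)\le0$.

For the classical Pickands functional, with $\delta=0$ and $0<H<1$, this gives
$$\mathbb E\sup_{[0,T]}e^{\sqrt2B_H(t)-t^{2H}}=\mathcal B(0)\,T+Q[D]-\exp\{-(\tfrac12W_{\max(2H,1)}+o(1))T^{2H}\}.$$

For a compactly supported finite signed measure $\mu$, define its potential and energy by
$$U_\mu(t)=\int\gamma(t-s)\,\mu(ds),\qquad I(\mu)=\int U_\mu\,d\mu .$$
For compact $K$, let $M(K)$ be the maximum of $I$ over probability measures on $K$. We write $U^\alpha_\mu$, $I_\alpha$, $M_\alpha$ when the kernel is $\|t\|_2^\alpha$.

**Theorem 4 (large levels).** Let $\Lambda(x)=\inf\{M(K):K\subset G\text{ compact},\ |K|>x\}$. Under (L), for all $d$ and $\delta$,
$$-\ln\mathcal B(x)\sim-\ln\mathbb P(|A(Y)|>x)\sim\Lambda(x)/4,\qquad x\to\infty.$$
Under (RV), $\Lambda(x)\sim\kappa\, g(x^{1/d})$, where $\kappa=\inf\{M_\alpha(K):\operatorname{Leb}(K)=1\}$. Furthermore:

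* If $d=1$, then $\kappa=W_{\min(\alpha,1)}$.
* If $d\ge2$ and $\alpha\ge1$, then $\kappa=v_d^{-\alpha/d}I_\alpha(\sigma)$. Here $v_d$ is the volume of the Euclidean unit ball and $\sigma$ is the uniform law on the unit sphere.

Thus the hypothesis of [1] holds under regular variation, with $C=W_{\min(\alpha,1)}/4$. I have not evaluated $\kappa$ for $d\ge2$, $\alpha<1$.

**Theorem 5 (exact decay).** If $d=1$, $\delta=0$ and $V=\sqrt2B_H$ with $\frac12<H<1$, then
$$\mathcal B(x)\sim\frac H{\sqrt\pi}\,x^{H-1}e^{-x^{2H}/4},\qquad x\to\infty .$$

**Credit for tools.** Lemma 6 is a known Palm identity [5–7]. Lemma 8 is a standard change of measure, used with point masses in [8] and with an explicit probability measure on an interval in [4]. The constant $W_{\min(\alpha,1)}$ also governs the expected infimum in [4]. Energy problems for high Gaussian minima appear in [9]. Identity (7) is classical [10], and the extremality of the interval in Section 6 is in [11]. We reprove these facts where needed.

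## 2. Proof of Theorem 1

Let $\nu=\int_0^\infty\mathbb P(Z/s\in\cdot\,)\,ds$. For measurable $1$-homogeneous $\Phi\ge0$ we have $\nu(\Phi>1)=\nu(\Phi\ge1)=\mathbb E\Phi(Z)$.

**Lemma 6.** Suppose $|A(Y)|<\infty$ a.s. Then $|A(Y)|>0$ a.s., and for measurable $F\ge0$ and $h\in G$,
$$\nu[F;\,f(h)>1]=\mathbb EF(Y(\cdot-h)),\tag{2}$$
$$\nu[F;\,|A|>0]=Q\Big[\int_G F(f(\cdot-h))\,dh\Big].\tag{3}$$

*Proof.* Substituting $s=uZ(h)$, the left side of (2) becomes
$$\mathbb E\Big[Z(h)\int_0^1F\big(Z/(uZ(h))\big)du\Big].$$
Now (1) gives (2).

Integrate (2) over $h\in G$. The choice $F=1\{|A|=0\}$ shows that $|A(Y)|>0$ a.s. The choice $F=1\{|A|=\infty\}$ shows that $\nu(|A|=\infty)=0$. Replacing $F$ by $F\,1\{0<|A|<\infty\}/|A|$ gives (3). ∎

Put $\phi_A(T,x)=\int_G1\{|A\cap(h+[0,T)^d)|>x\}\,dh$. By (3),
$$\mathcal B(T,x)=Q[\phi_A(T,x)].\tag{4}$$
The function $h\mapsto|A\cap(h+[0,T)^d)|$ is at most $|A|$ and has integral $|A|T^d$. Hence $\phi_A(T,0)\ge T^d$. Since $\mathcal B(T,0)\le\mathbb E\sup_{[0,T]^d}Z$, the measure $Q$ is finite.

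**Lemma 7.** Let $|A|>0$ and $D<\infty$. There is a polynomial $p_A(T,x)=\sum_{j=0}^de_j(A,x)T^{d-j}$ with the following properties.

1. $\phi_A=p_A$ for $T\ge D$, and $|\phi_A-p_A|\le2(3D)^d$ for $0<T<D$.
2. $|e_j|\le\binom dj(3D)^j$.
3. If $|A|\le x$, then $\phi_A=p_A=0$. Otherwise $e_0=1$ and $e_1=\sum_i(b_i(x)-a_i(x))$.

*Proof.* We may assume $|A|>x$ and $A\subset[0,D)^d$. Let $T\ge D$. Only $h\in[-T,D)^d$ contribute to $\phi_A$. For $t_i\in[0,D)$, the condition $h_i\le t_i<h_i+T$ takes one of three forms:

* If $h_i\in[-T,D-T)$, it reads $t_i<u$, where $u=h_i+T\in[0,D)$.
* If $h_i\in[D-T,0)$, it always holds.
* If $h_i\in[0,D)$, it reads $t_i\ge u$, where $u=h_i\in[0,D)$.

Group the shifts by the set $J$ of coordinates of the first or third kind. This gives
$$\phi_A(T,x)=\sum_{J\subset\{1,\dots,d\}}v_J\,(T-D)^{d-\#J}=:p_A(T,x),$$
where $v_J\in[0,(2D)^{\#J}]$ does not depend on $T$.

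The coefficients of $p_A$ are dominated by those of $(T+3D)^d$. For $T<D$ we have $|p_A|\le(3D)^d$ and $\phi_A\le(2D)^d$. Finally, $v_\emptyset=1$ and $v_{\{i\}}=(D-a_i-\delta)+(b_i+\delta)$, which gives $e_0$ and $e_1$. ∎

The $e_j$ are measurable, being determined by interpolation from $\phi_A$ at large $T$. Integrate Lemma 7 against $Q$ and use (4). This proves the expansion, with $R=Q[\phi_A-p_A]$.

For the last assertion let $d=1$. We have $\phi_A(T,0)-T\ge0$. Lemma 7, applied to the sets $A\cap[-n,n]$, gives $\liminf_T(\phi_A(T,0)-T)\ge D-\delta$. Fatou's lemma finishes the proof. ∎

## 3. Gaussian estimates

From now on we are in the Gaussian case with (L), so $\Theta=Z$ in law. Write $\varepsilon_t$ for the point mass at $t$. We use the following facts.

* The function $\sqrt\gamma$ is continuous and subadditive. Hence $\gamma_*(r+c)\sim\gamma_*(r)$ for fixed $c$.
* By (L), $e^{-\eta\gamma}$ and $e^{-\eta\gamma_*}$ decay faster than any power, for each $\eta>0$.
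* Under (RV), $\gamma_*\sim g$, and $\gamma(rt)/g(r)\to\|t\|_2^\alpha$ uniformly for bounded $t$ [12, §1.5].
* We have $\chi(t):=\mathbb P(Y(t)>1)=\mathbb E\min(1,Z(t))=2\Psi(\sqrt{\gamma(t)}/2)$. This function is integrable, so $|A(Y)|<\infty$ a.s.

**Lemma 8.** If $\mu$ is a compactly supported finite signed measure of mass one and $\Phi\ge0$ is measurable and $1$-homogeneous, then
$$\mathbb E\Phi(Z)=e^{-I(\mu)/4}\,\mathbb E\,\Phi\Big(\exp\Big\{V-\int V d\mu+\tfrac12(I(\mu)-U_\mu)\Big\}\Big).$$

*Proof.* The Gaussian variable $\xi=\int\ln Z\,d\mu$ has mean $-\frac12\int\gamma\,d\mu$ and variance $\int\gamma\,d\mu-\frac12I(\mu)$. So $\mathbb Ee^\xi=e^{-I(\mu)/4}$.

Write $\Phi(Z)=e^\xi\Phi(Ze^{-\xi})$. Tilting by $e^\xi$ shifts $V(t)$ by
$$\operatorname{Cov}(V(t),\xi)=\tfrac12\Big(\gamma(t)+\int\gamma\,d\mu-U_\mu(t)\Big).$$
This turns $\ln Z-\xi$ into the stated exponent. ∎

**Lemma 9.** Fix $L>0$ and real weights $w_1,\dots,w_n$ with sum one. There is a constant $C$ such that for all $t_1,\dots,t_n\in\mathbb R^d$,
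$$\nu\Big(\exists\,s_1,\dots,s_n:\ \|s_i-t_i\|\le L,\ \sum_i w_i\ln f(s_i)\ge0\Big)\le Ce^{-I(\mu)/4+C\sqrt{\bar\gamma}},$$
where $\mu=\sum w_i\varepsilon_{t_i}$ and $\bar\gamma=\max_{i,j}\gamma(t_i-t_j)$.

*Proof.* Apply Lemma 8 to $\Phi(f)=\sup_{(s_i)}\prod f(s_i)^{w_i}$. The left side equals
$$e^{-I(\mu)/4}\,\mathbb E\sup_{(s_i)}\exp\sum_iw_i\Big(V(s_i)-V(t_i)-\tfrac12\big(U_\mu(s_i)-U_\mu(t_i)\big)\Big).$$
Subadditivity of $\sqrt\gamma$ gives $|U_\mu(s_i)-U_\mu(t_i)|\le C(1+\sqrt{\bar\gamma})$. The variables $\sup_{\|s\|\le L}|V(t_i+s)-V(t_i)|$ have a common law, which has all exponential moments by Fernique's theorem. Hölder's inequality concludes the proof. ∎

**Lemma 10.** For each $p\ge0$,
$$Q[D^p;D>r]\le\exp\{-(\tfrac18+o(1))\gamma_*(r)\},\qquad r\to\infty.$$

*Proof.* Let $F$ indicate that $A$ meets both $[0,1]^d$ and $\{\|t\|\ge r-\delta-1\}$. If $D>r$, there are $a,b\in A$ with $\|a-b\|>r-\delta$. Then $F(f(\cdot-h))=1$ whenever $a+h\in[0,1]^d$. By (3), and by Lemma 9 with $\mu=\frac12(\varepsilon_0+\varepsilon_k)$,
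$$\big|[0,1]^d\big|\;Q(D>r)\le\nu[F]\le C\sum_{k\in\mathbb Z^d,\ \|k\|\ge r-\delta-2}e^{-\gamma(k)/8+C\sqrt{\gamma(k)}}.$$
Since $\sum_ke^{-\eta\gamma(k)}<\infty$ for every $\eta>0$, this proves the case $p=0$. The general case follows from (L) and
$$Q[D^p;D>r]=r^pQ(D>r)+\int_r^\infty pu^{p-1}Q(D>u)\,du.\qquad∎$$

**Lemma 11.** As $m\to\infty$, we have $\mathbb E\sup_KV=o(m)$ uniformly over compact sets $K$ such that $\gamma(s-t)\le m$ for all $s,t\in K$.

*Proof.* We have $\gamma_*(\operatorname{diam}K)\le m$. By (L), $K$ is covered by $N=e^{o(m)}$ unit balls with centers $t_j\in K$. Therefore
$$\mathbb E\sup_KV\le\mathbb E\max_j(V(t_j)-V(t_1))+\mathbb E\max_j\sup_{\|s\|\le1}(V(t_j+s)-V(t_j)).$$
The first term is at most $\sqrt{2m\ln N}$. The second is at most $\ln(CN)$, by Jensen's inequality and Fernique's theorem. ∎

## 4. Proof of Theorem 2

Lemma 10 shows that $D$ has all moments under $Q$. With Theorem 1 it gives the upper bound.

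For the lower bound we compute a moment of $R$ exactly. By Fubini's theorem,
$$\int_0^\infty x\,\phi_A(T,x)\,dx=\frac12\int_A\!\int_A\prod_i(T-|s_i-t_i|)_+\,ds\,dt .$$
For $T\ge D$ the positive parts may be dropped. Comparing polynomials, we see that for *every* $T$ the integral $\int_0^\infty x\,p_A(T,x)\,dx$ equals the right side without positive parts.

By (2) and (3), $Q[\,|A\cap(A-t)|\,]=\chi(t)$ for $t\in G$. Subtracting the two identities and integrating against $Q$ yields
$$\int_0^\infty xR(T,x)\,dx=-\frac12\int_{\|t\|>T}\chi(t)\prod_i(T-|t_i|)\,dt.\tag{5}$$
We claim that the right side is at least $e^{-(1/8+o(1))\gamma_*(T)}$. Points with exactly one $|t_i|>T$ contribute nonnegatively.

* If $d=1$, these are all the points. Choose $t_T\ge T+1$ with $\gamma(t_T)=\gamma_*(T+1)$ and keep only $[t_T,t_T+1+\delta]$.
* Under (RV), keep the box $[T+1,T+2+\delta]\times[0,1]^{d-1}$. Points with two or more $|t_i|>T$ satisfy $\|t\|_2>\sqrt2\,T$. Their total contribution has modulus at most $e^{-(2^{\alpha/2}/8+o(1))g(T)}$, which is negligible.

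This proves the claim.

Now fix $\eta>0$ and let $r=e^{\eta\gamma_*(T)}$. Since $|A|\le D^d$, Theorem 1 gives
$$\int_{r^d}^\infty x|R(T,x)|\,dx\le C\,Q[D^{3d};D>r].$$
This is negligible by Lemma 10, because $\gamma_*(r)/\gamma_*(T)\to\infty$ by (L). Hence
$$r^{2d}\sup_x|R(T,x)|\ge e^{-(1/8+o(1))\gamma_*(T)}.$$
Let $\eta\downarrow0$. ∎

## 5. Proof of Theorem 3

### The remainder counts long gaps

Let $n_-,n_0,n_+$ be the measures of the parts of $A$ in $(-\infty,0)$, $[0,T)$ and $[T,\infty)$. Put $J(y)=1\{y>x\}$. For bounded $A$ with $|A|>x$, evaluate
$$J(n_-+n_0)+J(n_0+n_+)-J(|A|)$$
on the set $A+h$. For almost every $h$ the result is $1\{h\ge-b_1(x)\}-1\{h\ge T-a_1(x)\}$. Its integral over $h$ is $T+b_1(x)-a_1(x)=p_A(T,x)$. So (3) gives
$$R(T,x)=\nu\big[J(n_0)-J(n_-+n_0)-J(n_0+n_+)+J(|A|)\big].$$
The integrand has modulus at most one. It vanishes unless $n_->0$, $n_+>0$ and $n_0\le x$. This event has measure at most $Q[D]<\infty$, which justifies the use of (3). For $x=0$ the integrand equals $-1$ on the event. Thus $R(T,0)\le0$ and
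$$|R(T,x)|\le\nu(n_->0,\ n_+>0,\ n_0\le x),\quad\text{with equality for }x=0.\tag{6}$$

### Signed equilibrium measures

Write $\langle\mu,\mu'\rangle=\iint|s-t|^\alpha\mu(ds)\mu'(dt)$ and
$$\omega_\alpha(ds)=k_\alpha\,(s(1-s))^{-(1+\alpha)/2}ds\ \text{ on }(0,1),\qquad k_\alpha=\frac{\Gamma(1-\frac\alpha2)}{2^\alpha\sqrt\pi\,\Gamma(\frac{1-\alpha}2)} .$$
For $0<\alpha<1$ the duplication formula shows that $\omega_\alpha$ is a probability measure, and
$$\int|t-s|^\alpha\omega_\alpha(ds)=W_\alpha,\qquad0\le t\le1.\tag{7}$$
Indeed, at $t=0$ this is a beta integral. For $0<t<1$, the substitution $s=tu/(1-t+tu)$ turns the derivative in $t$ into a multiple of
$$\int_0^\infty\operatorname{sgn}(1-u)|1-u|^{\alpha-1}u^{-(1+\alpha)/2}du.$$
This integral changes sign under $u\mapsto1/u$, so it vanishes.

Call a finitely supported signed measure on $[0,1]$ *admissible* if it has mass one, nonnegative weights at $0$ and $1$, and nonpositive weights elsewhere.

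**Lemma 12.** Let $0<\alpha<2$, $W=W_{\max(\alpha,1)}$, $\eta>0$ and $0<\theta<\frac12$. There is an admissible $\mu$ such that, with $u_*=\max(U^\alpha_\mu(0),U^\alpha_\mu(1))$,
$$I_\alpha(\mu)\ge W-\eta,\qquad u_*\le W+\eta,\qquad u_*<\min_{[\theta,1-\theta]}U^\alpha_\mu .$$
For $\alpha=2$, admissible measures can have arbitrarily large energy.

*Proof.* Let $\mu_0=\frac12(\varepsilon_0+\varepsilon_1)$ and $\beta_s=(1-s)\varepsilon_0+s\varepsilon_1-\varepsilon_s$.

For $\alpha<1$ take $\mu_0$. For $\alpha=1$ take $\mu_0+\lambda\beta_{1/2}$ with small $\lambda>0$. Its potential on $[0,1]$ is $\frac12+\lambda\min(t,1-t)$ and its energy is $(1-\lambda^2)/2$. For $\alpha=2$ the same measure has energy $(1+\lambda)/2$ for every $\lambda>0$.

It remains to treat $1<\alpha<2$. For $\alpha<1$, identity (7) can be rewritten as
$$\langle\mu_0,\varepsilon_t\rangle-\int\langle\beta_s,\varepsilon_t\rangle\,\omega_\alpha(ds)=W_\alpha.\tag{8}$$
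For fixed $t\in(0,1)$ we have $\langle\beta_s,\varepsilon_t\rangle=O(s(1-s))$, locally uniformly in the strip $0<\operatorname{Re}\alpha<2$. Both sides of (8) are therefore analytic in that strip, so (8) holds for $1<\alpha<2$. In this range the $O$-bound is uniform in $t\in[0,1]$, so (8) extends to $t=0,1$. Also $k_\alpha<0$, so $\zeta=-\omega_\alpha$ is a positive measure.

Let $q(s)=(s(1-s))^{\alpha/2}$. The measure $q\zeta$ is finite, and $\langle\beta_s,\varepsilon_t\rangle/q(s)$ extends continuously to $[0,1]^2$. Moreover, $-\frac12\langle\beta_s,\beta_t\rangle$ is the covariance of the process $B_{\alpha/2}(s)-sB_{\alpha/2}(1)$, whose standard deviation is $O(q(s))$. Hence $\langle\beta_s,\beta_t\rangle/(q(s)q(t))$ is bounded and continuous on $(0,1)^2$.

Choose finitely supported $\zeta_n\ge0$ with $q\zeta_n\to q\zeta$ against bounded continuous functions on $(0,1)$. Put $\mu_n=\mu_0+\int\beta_s\,\zeta_n(ds)$. By (8), $U^\alpha_{\mu_n}\to W$ uniformly on $[0,1]$. Also
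$$I_\alpha(\mu_n)\to W+\int\Big(\langle\mu_0,\beta_t\rangle+\int\langle\beta_s,\beta_t\rangle\,\zeta(ds)\Big)\zeta(dt)=W,$$
because the bracket is the integral of the constant (8) against $\beta_t$, which has mass zero.

For $\lambda>0$ the measure $\mu=\mu_n+\lambda(\mu_n-\mu_0)$ is admissible. As $n\to\infty$, its energy tends to $W-\lambda^2(W-\frac12)$. Its potential tends uniformly on $[0,1]$ to
$$W+\lambda\big(W-\tfrac12t^\alpha-\tfrac12(1-t)^\alpha\big),$$
which is symmetric and strictly concave. Take $\lambda$ small and then $n$ large. ∎

### Upper bound

Fix an admissible $\mu$ with $I_\alpha(\mu)>0$. On the event in (6) with $x=x_0$, let
$$a=\sup(A\cap(-\infty,0)),\qquad b=\inf(A\cap[T,\infty)).$$
Then $f(a),f(b)\ge1$ and $|A\cap(a,b)|\le x_0$. Put $i=\lfloor a\rfloor$, $j=\lceil b\rceil$ and $S=j-i\ge T$. For large $T$, every point of $[i,j]$ is within $L=x_0+2\delta+2$ of a point where $f\le1$.

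By the signs of the weights, the event of Lemma 9 occurs for the image of $\mu$ under $u\mapsto i+Su$. That image has energy $(I_\alpha(\mu)+o(1))\gamma(S)$, and $\bar\gamma=O(\gamma(S))$. Each integer $S$ arises from at most $S+1$ pairs $(i,j)$. Hence
$$\sup_{x\le x_0}|R(T,x)|\le\sum_{S\ge T}(S+1)e^{-(I_\alpha(\mu)/4+o(1))\gamma(S)}\le e^{-(I_\alpha(\mu)/4+o(1))\gamma(T)}.$$
Lemma 12 now gives the upper bound. This also settles $\alpha=2$.

### Lower bound

Let $\alpha<2$ and take $\mu$ from Lemma 12. Put $S=T/(1-2\theta)$. The map $u\mapsto S(u-\theta)$ sends $[\theta,1-\theta]$ onto $[0,T]$. Choose $s_0,s_1\in G$ within $\delta$ of the images of $0$ and $1$. By (6) and continuity of paths, for large $T$,
$$|R(T,0)|\ge\mathbb E\Phi(Z),\qquad\Phi(f)=\Big(\min(f(s_0),f(s_1))-\sup_{[0,T]}f\Big)_+ .$$
Apply Lemma 8 with the image of $\mu$. By Lemma 11, $\sup_{|t|\le2S}|V(t)|/\gamma(S)\to0$ in probability. So, with probability tending to one, the exponent in Lemma 8 at the point $S(u-\theta)$ is
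$$\tfrac12\big(I_\alpha(\mu)-U_\mu^\alpha(u)+o(1)\big)\gamma(S),$$
uniformly for $u$ in a neighborhood of $[0,1]$.

The strict inequality in Lemma 12 makes the supremum in $\Phi$ negligible compared with the minimum. Therefore
$$\ln|R(T,0)|\ge\big(\tfrac14I_\alpha(\mu)-\tfrac12u_*+o(1)\big)\gamma(S)\ge-\frac{W+3\eta+o(1)}{4(1-2\theta)^\alpha}\,\gamma(T).$$
Let $\eta,\theta\downarrow0$. ∎

## 6. Proof of Theorem 4

Two-point measures show that $\gamma(s-t)\le2M(K)$ for $s,t\in K$. In particular $\Lambda(x)\to\infty$.

Let $P(x)=\mathbb P(|A(Y)|>x)=Q[|A|;|A|>x]$. For $x\ge1$ and $p>1$, Hölder's inequality gives
$$\mathcal B(x)\le P(x)\le Q[D^{dp}]^{1/p}\,\mathcal B(x)^{1-1/p}.$$
Since $p$ is arbitrary, it suffices to treat $P(x)$.

**Lower bound.** Choose a compact $K\subset G$ with $|K|>x$ and $M(K)\le\Lambda(x)+1$. Let $\mu$ attain $M(K)$. Differentiating $I((1-\lambda)\mu+\lambda\varepsilon_t)$ at $\lambda=0$ shows that $U_\mu\le I(\mu)$ on $K$. Use (2) with $h\in K$, then Lemma 8 and Jensen's inequality:
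$$P(x)\ge\nu(K\subset A)=\mathbb E\inf_KZ\ge\exp\{-M(K)/4-\mathbb E\sup_KV\}.$$
By Lemma 11, the right side is $e^{-(1/4+o(1))\Lambda(x)}$.

**Upper bound.** Fix $n\ge2$ and $\eta>0$, and put $r=e^{\eta\Lambda(x)}$. By (L), $\gamma_*(r)/\Lambda(x)\to\infty$. So Lemma 10 shows that $\mathbb P(D>r)\le Q[D^d;D>r]$ is negligible.

Suppose $|A(Y)|>x$ and $D\le r$. The set $A(Y)$ is open in $G$ and contains $0$, so it lies in $[-r,r]^d$. It contains a compact set of measure greater than $x$. Sample $n$ independent points from the maximizing measure of that set. Taking expectations shows that there are $s_1,\dots,s_n\in A(Y)$ with
$$n^{-2}\sum_{i,j}\gamma(s_i-s_j)\ge(1-1/n)\Lambda(x).$$
Round each $s_i$ to $t_i\in\mathbb Z^d$ and put $\mu=n^{-1}\sum\varepsilon_{t_i}$. Subadditivity of $\sqrt\gamma$ and Minkowski's inequality give
$$\sqrt{I(\mu)}\ge\sqrt{(1-1/n)\Lambda(x)}-C.$$
Also $\bar\gamma\le n^2I(\mu)$.

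By (2), the law of $Y$ is dominated by $\nu$. Apply Lemma 9 and sum over the at most $(2r+3)^{dn}$ possible tuples $(t_i)$. This gives
$$\limsup_{x\to\infty}\frac{\ln P(x)}{\Lambda(x)}\le-\frac{1-1/n}4+\eta dn .$$
Let $\eta\downarrow0$ and then $n\to\infty$.

**Scaling.** Assume (RV) and now put $r=x^{1/d}$. Let $K_0$ be compact with Lebesgue measure one. The points of $G$ within distance $\delta$ of $(1+\eta)rK_0$ form a compact set of measure greater than $x$. Hence
$$\Lambda(x)\le\big((1+\eta)^\alpha M_\alpha(K_0)+o(1)\big)g(r),$$
and so $\limsup\Lambda(x)/g(r)\le\kappa$.

Since $\gamma_*(\operatorname{diam}K)\le2M(K)$, nearly optimal sets $K$ therefore have diameter $O(r)$. For such sets,
$$M(K)/g(r)=M_\alpha\big(r^{-1}(K+[0,\delta]^d)\big)+o(1)\ge\kappa+o(1),$$
because the rescaled set has Lebesgue measure greater than one.

**The constant.** Signed measures of mass zero have $I_\alpha\le0$. For probability measures this gives $I_\alpha(\mu')\le2\int U^\alpha_\mu d\mu'-I_\alpha(\mu)$. So a probability measure $\mu$ on $K$ is a maximizer whenever $U^\alpha_\mu\le I_\alpha(\mu)$ on $K$.

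Let $d=1$. The criterion applies on $[0,1]$ to $\omega_\alpha$ if $\alpha<1$, by (7), and to $\mu_0$ if $\alpha\ge1$. Thus $M_\alpha([0,1])=W_{\min(\alpha,1)}$. If $K$ has length one, the quantile map $[0,1]\to K$ does not decrease distances. Hence $M_\alpha(K)\ge M_\alpha([0,1])$.

Let $d\ge2$ and $\alpha\ge1$. The potential $U^\alpha_\sigma$ is convex and is constant on the sphere, so $\sigma$ is a maximizer for the unit ball.

Let $K$ be compact with volume $v_d$. For a unit vector $u$, let $\tau(u)$ maximize $t\mapsto u\cdot t$ over $K$; the maximizer is unique for $\sigma$-almost every $u$. By convexity,
$$\|\tau(u)-\tau(v)\|_2^\alpha\ge\|u-v\|_2^\alpha+\alpha\|u-v\|_2^{\alpha-2}(u-v)\cdot\big(\tau(u)-u-\tau(v)+v\big).$$
By symmetry, $\int\|u-v\|_2^{\alpha-2}(u-v)\,\sigma(dv)=cu$ with $c>0$. So the last term integrates against $\sigma\otimes\sigma$ to
$$2\alpha c\Big(\int u\cdot\tau(u)\,\sigma(du)-1\Big).$$
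The integral here is half the mean width of the convex hull of $K$. Urysohn's inequality states that balls minimize mean width among convex bodies of given volume, so the integral is at least one. Hence $M_\alpha(K)\ge I_\alpha(\sigma)$, and scaling gives $\kappa$. ∎

## 7. Proof of Theorem 5

Here $\gamma(t)=2|t|^{2H}$. Let
$$N(t)=\int_t^\infty\mathcal B(x)\,dx=Q[(|A|-t)_+].$$
We first show that $N(t)\sim\chi(t)$. Summing over the components of the open set $A$ gives
$$|\{h:[0,t]\subset A+h\}|\le(|A|-t)_+\le(D-t)_+ .$$
By (3),
$$\mathbb E\inf_{[0,t]}Z\le N(t)\le\mathbb E\min\Big(\sup_{s\le0}Z(s),\ \sup_{s\ge t}Z(s)\Big).\tag{9}$$
The left side is known to be asymptotic to $\chi(t)$ [4]. We treat both sides together.

Apply Lemma 8 with $\mu=\frac12(\varepsilon_0+\varepsilon_t)$. Put $y=V(t)$ and write $V=V^0+ky$, where $V^0$ is independent of $y$ and
$$k(s)=\frac{\gamma(s)+\gamma(t)-\gamma(t-s)}{2\gamma(t)}.$$
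The exponent in Lemma 8 is $X(s)+(k(s)-\frac12)y$, where
$$X=V^0+m,\qquad m(s)=\tfrac14\big(\gamma(t)-\gamma(s)-\gamma(t-s)\big).$$
The process $X$ vanishes at $0$ and $t$, and its law is invariant under $s\mapsto t-s$. Lemma 8 also gives $\chi(t)=e^{-\gamma(t)/8}\,\mathbb Ee^{-|y|/2}$.

Since $2H>1$, we have $k\le0$ on $(-\infty,0]$, $0\le k\le1$ on $[0,t]$, and $k\ge1$ on $[t,\infty)$. After tilting, bound the minimum in (9) by its first entry when $y\ge0$ and by its second entry otherwise. Independence and symmetry give
$$\mathbb E\exp\inf_{[0,t]}X\le N(t)/\chi(t)\le\mathbb E\exp\sup_{s\le0}X(s).\tag{10}$$
Below we use conditional Jensen inequalities, based on $X=\mathbb E[V+m\mid V^0]$.

*Left side of (10).* By concavity, $m(s)\ge\lambda s$ on $[0,t/2]$, where $\lambda=ct^{2H-1}$ and $c>0$. The infima of $X$ over the two halves of $[0,t]$ are nonpositive and have the same law. So the left side is at least
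$$\exp\Big\{2\,\mathbb E\inf_{[0,t/2]}X\Big\}\ge\exp\Big\{2\,\mathbb E\inf_{s\ge0}(V(s)+\lambda s)\Big\}=\exp\{-C\lambda^{-H/(1-H)}\}\to1.$$
The equality follows from self-similarity. The constant $C$ is finite by Borell's inequality applied on dyadic intervals.

*Right side of (10).* It is at most $\mathbb E\sup_{s\ge0}Z(s)e^{-p_t(s)}$, where
$$p_t(s)=\tfrac14\big(\gamma(t+s)-\gamma(t)-\gamma(s)\big).$$
This function increases in $s$ and in $t$, and tends to infinity with $t$ for each $s>0$. Also $p_1(s)\sim Hs^{2H-1}$ as $s\to\infty$.

By Lemma 8 with a point mass, $\mathbb E\sup_{[a,a+\theta]}Z$ does not depend on $a$. Hence for each $\theta>0$ the right side of (10) is at most
$$\mathbb E\sup_{[0,\theta]}Z\cdot\sum_{j\ge0}e^{-p_t(j\theta)}\longrightarrow\mathbb E\sup_{[0,\theta]}Z,\qquad t\to\infty.$$
This limit tends to $1$ as $\theta\downarrow0$. We have proved
$$N(t)\sim\chi(t)\sim\frac2{\sqrt\pi}\,t^{-H}e^{-t^{2H}/4}.$$

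Finally put $\ell=2t^{1-2H}/H$. Then $N(t+u\ell)/N(t)\to e^{-u}$ for each real $u$. Since $\mathcal B$ is nonincreasing, for $u>0$,
$$\frac{N(t)-N(t+u\ell)}{u\ell}\le\mathcal B(t)\le\frac{N(t-u\ell)-N(t)}{u\ell}.$$
Let $t\to\infty$ and then $u\downarrow0$. We obtain $\mathcal B(t)\sim N(t)/\ell$, which is the assertion. ∎
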